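\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{A}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dd}{\mathbf{d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Ergodic Mean Field Games of Controls with\\ State Constraints and Common Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study mean field games of controls in which the players must remain in a bounded Lipschitz domain while subject to both private and common Brownian noise. For monotone couplings and Hamiltonians of at most quadratic growth, we prove that the finite-horizon game and the ergodic game each have exactly one equilibrium. The former converges to the latter at an algebraic rate, uniformly in the initial distribution. For strongly convex Lagrangians with Lipschitz couplings the rate is exponential. In that case the normalized value functions converge uniformly up to the boundary, where they blow up, and the ergodic equilibrium is a feedback of a player's state and the current distribution.
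\end{abstract}

\section{Introduction}

Mean field games (MFGs) describe Nash equilibria among a continuum of small players \cite{HMC,LL07}. In a mean field game of controls (MFGC), the players interact through the joint law of their states and actions \cite{CL,Kob}. If they are also exposed to a common noise, this law is random, and the equilibrium conditions form a forward-backward system of stochastic PDE \cite{CDLL,CDL}.

A diffusion can be kept inside a domain only by a control that is singular at the boundary. Lasry and Lions \cite{LL89} showed that the value function of such a state constraints problem blows up when the Hamiltonian is at most quadratic. Sardarli \cite{Sar} and Porretta and Ricciardi \cite{PR} solved the corresponding stationary MFG system, and Graber and Rosengartner \cite{GR} solved the stationary MFGC system. These works use elliptic boundary asymptotics in smooth domains, and they have no common noise. Related settings include deterministic games with state constraints \cite{CC} and games in which reflection or an invariance condition keeps the players inside \cite{GR2,Ric,Zit}.

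A stationary system is of interest mainly because it should describe the game when it is played for a long time. Without state constraints, this is established in \cite{CLLP,CP,CCDE,CiP}. The closest result with common noise is due to Cardaliaguet, Maillet and Yan \cite{CMY}, who prove exponential convergence for games on the torus with interaction through the states. For MFGCs on the torus, long-time averages are studied in \cite{GMR}. To our knowledge, no convergence theorem was known for second-order games with state constraints, even without common noise or interaction through the controls.

This article gives the dynamic and ergodic theory with all three features present: state constraints, interaction through the controls, and common noise. We prove the following.
\begin{enumerate}
\item The finite-horizon game and the ergodic game each have a unique equilibrium adapted to the common noise (Theorems \ref{T:ex} and \ref{T:main}).
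\item Away from the initial and terminal times, every finite-horizon equilibrium is close to the ergodic one, with constants independent of the initial distribution. The rate is algebraic for merely continuous couplings, and exponential for strongly convex Lagrangians with Lipschitz couplings (Theorem \ref{T:main}).
\item In the latter case, the value $U^T(x,m)$ of the game with horizon $T$ and initial distribution $m$ satisfies
\[
\sup_{x,m}|U^T(x,m)-\rho T-\chi(x,m)|\le Ce^{-\gamma T}
\]
for large $T$, and the ergodic equilibrium is the feedback generated by $\chi$ (Theorem \ref{T:master}).
\end{enumerate}
No smallness condition is imposed on the coupling or on the common noise. Unlike \cite{GR}, we require the growth bounds on the Lagrangian to be uniform in the measure. The function $\chi$ plays the role of a solution of the ergodic master equation, but we do not prove that it is differentiable in $m$.

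The same three features occur together in macroeconomic models with aggregate shocks \cite{ABLLM,KS}, where one looks for an ergodic equilibrium whose state variable is the current distribution. We obtain such an equilibrium for monotone games with nondegenerate private noise. The household models themselves have degenerate noise and are not covered.

With common noise, the boundary moves like a Brownian path relative to the population, so the expansions used in \cite{GR,PR} are not available. We replace them by three estimates on trajectories. The first is a Hardy inequality for every process that obeys the constraint, proved by the maximal function method known for Sobolev functions \cite{Haj}. The second bounds the oscillation of the value function independently of the horizon. It uses a merging construction related to the local gradient estimates of \cite{Tha}. The third shows that optimal trajectories leave the boundary layer in a time that does not depend on their starting point. Together they allow us to use the $L^1$--$L^\infty$ duality approach of Cirant and Porretta \cite{CiP}. Existence follows from Minty's method, which was applied to MFGs in \cite{FG}.

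The rest of this introduction sets up the problem. Section \ref{S:adm} concerns admissible controls. Sections \ref{S:HJ} and \ref{S:FP} treat the Hamilton-Jacobi and Fokker-Planck equations for a given random flow of measures. Section \ref{S:apriori} compares two equilibria, and Section \ref{S:main} contains the main theorems.

\subsection{Notation \& Preliminaries}

Fix $q\in(1,2]$ and write $r=q'\ge2$ for the conjugate exponent. For a domain $\Omega\subset\R^n$ let $d(x)=\dist(x,\partial\Omega)$, $\Omega_\delta=\{x\in\Omega:d(x)>\delta\}$, and
\[
W(x)=\int_0^1(d(x)^2+s)^{-r/2}\,ds .
\]
This weight is infinite on $\partial\Omega$. It is comparable to $d^{2-r}$ if $r>2$, and to $1+|\ln d|$ if $r=2$. In both cases $W\le Cd^{8/5-r}$, that is,
\begin{equation}\label{kappa}
W^{1+\kappa}\le Cd^{-r},\qquad\text{where }\ 1/\kappa=5r/8-1>0 .
\end{equation}
Let $\PP_W$ be the set of probability measures on $\Omega$ that integrate $W$. Let $\PP_r$ be the $r$-Wasserstein space over $\overline\Omega\times\R^n$, and let $\dd$ be the bounded-Lipschitz distance on it. We write $\|\cdot\|$ for the total variation norm and $\osc$ for the oscillation over $\Omega$.

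The common noise $B^0$ is a two-sided Brownian motion in $\R^n$, and $\F^0_t$ is generated by its increments before time $t$. An \emph{environment} is a $\PP_r$-valued process $\mu$ that is a Borel, progressively measurable functional of $B^0$. We write $E_t$ for expectation with the past of $B^0$ up to time $t$ frozen. It is defined for every past by concatenation of paths. Freezing the past of an environment gives another environment, so estimates proved for all environments also hold under $E_t$.

The positive constants $C,c,\gamma$ may change from line to line. They depend only on the data in the assumptions and on any parameters shown as subscripts. They do not depend on the horizon, the initial distribution or the environment.

\subsection{The System of PDE \& Its Interpretation}

Fix $\beta\ge0$ and put $\sigma=(1+\beta^2)/2$. The finite-horizon game corresponds to the system
\begin{equation}\label{system}
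\begin{cases}
du=\big[-\sigma\Delta u+H(x,D_xu,\mu_t)-\beta\nabla\cdot Z\big]dt+Z\cdot dB^0_t,\\
dm=\big[\sigma\Delta m+\nabla\cdot(mD_pH(x,D_xu,\mu_t))\big]dt-\beta D_xm\cdot dB^0_t,\\
\mu_t=(I,-D_pH(\cdot,D_xu,\mu_t))\#m_t,\qquad \lim_{d(x)\to0}u(t,x)=\infty,
\end{cases}
\end{equation}
with a given initial distribution and $u(T,\cdot)=G$. Here $H(x,p,\mu)=\sup_\alpha\{-\alpha\cdot p-L(x,\alpha,\mu)\}$. In the ergodic problem one adds an unknown constant $\rho$ to $H$ and looks for a solution that is stationary in law. For $\beta=0$ this is the system of \cite{GR}. We use \eqref{system} only through the control problem it represents, which we now define.

A \emph{control} on a time interval is a pair $(X,a)$ on some filtered probability space such that
\[
dX_t=a_t\,dt+dN_t,\qquad N=B+\beta B^0 .
\]
Here $(B,B^0)$ is a $2n$-dimensional Brownian motion for a filtration $\F_t\supset\F^0_t$, the process $X$ is adapted, $a$ is progressive, and the energy $E\int|a_t|^rdt$ is finite on bounded intervals. The control is \emph{admissible} if $X$ stays in $\overline\Omega$. Its \emph{flow} is then the environment $\mu_t=\mathcal L(X_t,a_t\mid B^0)$, with first marginal $m_t$. By Girsanov's theorem, $m_t$ is absolutely continuous after the initial time. The cost on $[S,T]$ in an environment $\nu$ is
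\[
J(X,a;\nu)=E\Big[\int_S^TL(X_t,a_t,\nu_t)\,dt+G(X_T)\Big].
\]

\begin{definition}
Let $m\in\PP_W$. An \emph{equilibrium} on $[S,T]$ from $m$ is an admissible control with $m_S=m$ and flow $\mu$ that minimizes $J(\cdot\,;\mu)$ among admissible controls with this initial distribution.

An \emph{ergodic equilibrium} is an admissible control $(\bar X,\bar a)$ on $\R$, stationary jointly with the increments of $(B,B^0)$, whose flow $\bar\mu$ satisfies
\begin{equation}\label{ergodic}
\rho:=E\int_0^1L(\bar X_t,\bar a_t,\bar\mu_t)\,dt=\lim_{T\to\infty}\frac1T\inf E\int_0^TL(X_t,a_t,\bar\mu_t)\,dt .
\end{equation}
The infimum is over all admissible controls on $[0,T]$.
\end{definition}

Uniqueness will always refer to the flow. By Theorem \ref{T:unif} below, the limit in \eqref{ergodic} is unchanged if the starting point $X_0\in\Omega$ is prescribed.

\subsection{Assumptions}

The first four assumptions are in force throughout the paper.

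\begin{assumption}\label{A1}
The set $\Omega$ is a bounded, connected Lipschitz domain. The function $G:\R^n\to\R$ is bounded and Lipschitz.
\end{assumption}
\begin{assumption}\label{A2}
The Lagrangian $L:\R^n\times\R^n\times\PP_r\to\R$ is continuous, and
\begin{gather*}
C_0^{-1}(1+|\alpha|^r)\le L(x,\alpha,\mu)\le C_0(1+|\alpha|^r),\\
|L(x,\alpha,\mu)-L(y,\alpha,\mu)|\le C_0|x-y|(1+|\alpha|^r).
\end{gather*}
\end{assumption}
\begin{assumption}\label{A3}
The Lagrangian is $C^1$ in $\alpha$, and for some $\theta\in[2,r]$,
\[
L(x,\alpha',\mu)-L(x,\alpha,\mu)-D_\alpha L(x,\alpha,\mu)\cdot(\alpha'-\alpha)\ge C_0^{-1}|\alpha'-\alpha|^\theta .
\]
\end{assumption}
\begin{assumption}\label{A4}
For all $\mu,\mu'\in\PP_r$,
\[
\M(\mu,\mu'):=\int\big(L(x,\alpha,\mu)-L(x,\alpha,\mu')\big)\,d(\mu-\mu')(x,\alpha)\ge0 .
\]
\end{assumption}

Positivity of $L$ is only a normalization. Convexity and A\ref{A2} give $|D_\alpha L|\le C(1+|\alpha|^{r-1})$ and $|D_pH|\le C(1+|p|^{q-1})$, and $D_pH$ is continuous in $p$. For exponential rates we add the following.

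\begin{assumption}\label{A5}
We have $\theta=2$, and the quantity
\[
\varrho(\mu,\mu'):=\sup_{x,\alpha}\frac{|L(x,\alpha,\mu)-L(x,\alpha,\mu')|}{1+|\alpha|}
\]
satisfies $\varrho\le C_0$ and $\varrho^2\le C_0(\M+\dd^2)$.
\end{assumption}

\subsection{Motivating Examples}

In both examples $F(x,m)$ is continuous, bounded, uniformly Lipschitz in $x$ and Lasry-Lions monotone, and a large constant is added to $L$.

\begin{example}
Let
\[
L=\psi\Big(\int|\alpha'|^rd\mu\Big)|\alpha|^r+\alpha\cdot\varphi\Big(\int\alpha'\,d\mu\Big)+F(x,m).
\]
Suppose $\psi$ is continuous and nondecreasing with values in a compact subset of $(0,\infty)$, and $\varphi$ is continuous, bounded and monotone. Then A\ref{A2}--\ref{A4} hold with $\theta=r$. This combines the two examples of \cite{GR}, with a bounded price $\varphi$.
\end{example}

\begin{example}
Let
\[
L=(1+Q(x)\alpha\cdot\alpha)^{r/2}+\alpha\cdot D\Phi\Big(\int\alpha'\,d\mu\Big)+F(x,m).
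\]
Suppose the matrix $Q$ is bounded, Lipschitz and uniformly positive definite, $\Phi$ is convex with bounded Lipschitz gradient, and $F$ is Lipschitz in $m$ for the $1$-Wasserstein distance. Then A\ref{A2}--\ref{A5} hold, because $|D\Phi(y)-D\Phi(y')|^2\le C(D\Phi(y)-D\Phi(y'))\cdot(y-y')$.
\end{example}

\section{Admissible Controls}\label{S:adm}

The first two lemmas show that $W(x)$ measures the energy needed to respect the constraint when starting from $x$.

\begin{lemma}\label{L:hardy}
Let $0<h\le1$ and $s\le t$, and let $(X,a)$ be admissible on $[s,t+h]$. Then
\begin{align}
E\int_s^td(X_\tau)^{-r}d\tau&\le C_h\,E\int_s^{t+h}(1+|a_\tau|^r)\,d\tau,\label{hardy}\\
EW(X_s)&\le C_h\,E\int_s^{s+h}(1+|a_\tau|^r)\,d\tau .\label{trace}
\end{align}
Moreover, an admissible process does not touch $\partial\Omega$ before its terminal time.
\end{lemma}

\begin{proof}
Let $a^*$ be the uncentered Hardy-Littlewood maximal function in time of $|a|1_{[s,t+h]}$. Fix $\tau\in[s,t]$ and $\varepsilon>0$, and put $\ell=d(X_\tau)+\varepsilon$. Suppose $\ell$ is small in terms of $h$ and $\Omega$. Since $\Omega$ is Lipschitz, there is a ball of radius $c\ell$ within distance $C\ell$ of $X_\tau$ and at distance at least $c\ell$ from $\overline\Omega$. Given $\F_\tau$, the point $X_\tau+N_{\tau+\ell^2}-N_\tau$ lies in this ball with probability at least $c$. On that event, admissibility forces $\int_\tau^{\tau+\ell^2}|a|\ge c\ell$, so $a^*(\tau)\ge c/\ell$. Letting $\varepsilon\to0$, we get in all cases
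\[
d(X_\tau)^{-1}\le C_h+CE[a^*(\tau)\mid\F_\tau].
\]
Jensen's inequality and the maximal theorem in $L^r$ give \eqref{hardy}.

For \eqref{trace} we may take $s=t=0$ and, by conditioning, $X_0=x\in\overline\Omega$. Put $\zeta=(d(x)^2+\tau)^{1/2}$. For every $\varepsilon>0$,
\[
\frac2\zeta\le\frac1{\varepsilon d(X_\tau)}+\frac{\varepsilon d(X_\tau)}{\zeta^2},\qquad d(X_\tau)\le d(x)+|N_\tau-N_0|+\tau a^*(\tau).
\]
The $L^r$ norm of $d(x)+|N_\tau-N_0|$ is at most $C\zeta$. For a small fixed $\varepsilon$ we therefore obtain $\zeta^{-r}\le CE[d(X_\tau)^{-r}+a^*(\tau)^r]$. Integrating over $(0,h/2)$ and using \eqref{hardy} proves \eqref{trace}.

For the last assertion, apply \eqref{trace} conditionally at the first hitting time of $\partial\Omega$, where $W=\infty$.
\end{proof}

Fix $x_0\in\Omega$, and let $B_*$ be the closed ball of radius $d(x_0)/2$ about $x_0$.

\begin{lemma}\label{L:ref}
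From every $(t,x)\in\R\times\Omega$ there is an admissible control such that $X_s\in B_*$ for $s\ge t+1$, and $E\int_t^s|a|^r\le C(W(x)+s-t)$ for $s\ge t$.
\end{lemma}

\begin{proof}
Take $t=0$. Let $b(y)=-Ky/(1-|y|^2)$ and $V(y)=(1-|y|^2)^{-r}$. For large $K$ we have $\sigma\Delta V+b\cdot DV\le C-V$ in the unit ball. Hence the solution of $dY=b(Y)ds+dN$ with $Y_0=0$ stays in that ball, and $\sup_sE|b(Y_s)|^r\le C$. After a time change, the same holds for $dY=R^{-2}b(Y)ds+R^{-1}dN$, where $R(s)>0$ is deterministic and Lipschitz. For a Lipschitz curve $\Gamma$, the process $X=\Gamma+RY$ then has control $a=\Gamma'+R'Y+b(Y)/R$, and
\begin{equation}\label{tube}
|X_s-\Gamma(s)|<R(s),\qquad E|a_s|^r\le C\big(|\Gamma'|+|R'|+1/R\big)^r .
\end{equation}

Bounded Lipschitz domains satisfy the John condition. Thus there is an arclength-parametrized curve $\xi:[0,l]\to\Omega$ from $x$ to $x_0$ with $l\le C$ and $d(\xi(\tau))\ge c(d(x)+\tau)$. Put
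\[
\zeta(s)=(d(x)^2+s\wedge1)^{1/2},\qquad \Gamma=\xi\big(l\wedge C_1(\zeta-d(x))\big),\qquad R=c_1\zeta .
\]
For $C_1$ large and $c_1$ small, $R\le d(\Gamma)/2$ and $\Gamma(s)=x_0$ for $s\ge1$. The bound in \eqref{tube} is at most $C\zeta^{-r}$, which proves the lemma.
\end{proof}

We identify a control with the law of $(X,A,B,B^0)$ on path space, where $A=\int a\,dt$.

\begin{lemma}\label{L:comp}
On a compact interval, the controls that start in $\overline\Omega$ and obey a given energy bound form a convex, weakly compact set. The admissible ones form a closed convex subset. For every environment $\nu$, the functional $J(\cdot\,;\nu)$ is affine and lower semicontinuous.
\end{lemma}

\begin{proof}
H\"older's inequality gives tightness. The state equation, the constraint, and the Brownian property of $(B,B^0)$ for the canonical filtration are closed convex conditions. For each path of $B^0$, the functional $\int L(X,A',\nu_t)dt$ is lower semicontinuous under uniform convergence, since $L$ is convex and superlinear in $\alpha$. The law of $B^0$ is fixed, so its expectation is lower semicontinuous by the semicontinuity theorem for nonnegative normal integrands \cite{Bal}. The same applies to the energy.
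\end{proof}

\section{The Hamilton-Jacobi Equation}\label{S:HJ}

In this section we fix an environment $\mu$ and an interval $[S,T]$. Along a control we abbreviate $L(X_s,a_s,\mu_s)$ to $L$.

\subsection{Well-Posedness}

\begin{theorem}\label{T:HJ}
There is a progressive random field $u(t,x)$, locally Lipschitz in $x\in\Omega$ and equal to $G$ at time $T$, with the following properties. Put $\alpha(t,x)=-D_pH(x,D_xu(t,x),\mu_t)$, with $D_xu=0$ where it does not exist.
\begin{enumerate}
\item[(a)] For every admissible control on $[s,t]\subset[S,T]$,
\begin{equation}\label{verif}
Eu(s,X_s)+C_0^{-1}E\int_s^t|a_\tau-\alpha(\tau,X_\tau)|^\theta d\tau\le E\Big[\int_s^tL\,d\tau+u(t,X_t)\Big].
\end{equation}
\item[(b)] From every $(t,x)\in[S,T)\times\Omega$ and every past of $B^0$, the equation $dX=\alpha(s,X)ds+dN$ has a solution, unique in law. It is admissible and gives equality in \eqref{verif} on every subinterval. In particular, $u$ is the value function.
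\item[(c)] Let $e(t,x)=E_t\int_t^{(t+1)\wedge T}L\,ds$ along this solution. Then
\begin{equation}\label{merge}
u(t,x)-u(t,z)\le C_\delta|x-z|\,(1+e(t,z))\qquad\text{for all }x,z\in\Omega_\delta .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: penalization.} Drop the constraint and use the running cost $L_k=L+k\min\{\dist(x,\Omega),1\}$. At first restrict the controls to $|\alpha|\le R$, so that the Hamiltonian $H_k(s,x,p)$ is Lipschitz in $p$. Consider the equation
\begin{equation}\label{mild}
u_k(t,x)=E_t\Big[G(x+N_T-N_t)-\int_t^TH_k(s,\cdot,D_xu_k(s,\cdot))(x+N_s-N_t)\,ds\Big].
\end{equation}
Averaging over $B$ is a Gaussian convolution, which gains one derivative at the cost of a factor $C(s-t)^{-1/2}$. Hence the induced map on $D_xu_k$ is a contraction on bounded progressive fields, for a supremum norm with an exponential weight in time. This gives a solution with $u_k$ and $D_xu_k$ bounded.

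We claim that, along any control,
\begin{equation}\label{mart}
u_k(s,X_s)-\int^s\big(H_k(\tau,X,D_xu_k)+a\cdot D_xu_k\big)\,d\tau\quad\text{is a martingale.}
\end{equation}
Let $w$ be the right side of \eqref{mild} with the whole path of $B^0$ frozen. Then $w(t,y+\beta B^0_t)$ solves a backward heat equation in $(t,y)$ with bounded source. By the It\^o-Krylov formula \cite{Kry},
\[
w(s,X_s)-\int^s\big(H_k(\tau,X,D_xu_k)+a\cdot D_xw\big)d\tau
\]
is a martingale for the filtration enlarged by all of $B^0$. The conditional expectations of $w(s,X_s)$ and $D_xw(s,X_s)$ given $\F_s$ are $u_k(s,X_s)$ and $D_xu_k(s,X_s)$. This proves \eqref{mart}. Since \eqref{mart} holds for every drift, Girsanov's theorem shows that the covariation of this martingale with $B$ is $\int D_xu_k\,ds$.

By \eqref{mart}, $u_k$ is the value of the penalized problem. It is attained by a bounded feedback, whose state equation is solved by Girsanov's theorem. Comparison with the zero control bounds the optimal energy independently of $R$. Translating the optimal path and using A\ref{A2} then bounds $D_xu_k$ independently of $R$. For large $R$ the restriction is therefore inactive, and we remove it. The values $u_k$ increase with $k$. By Lemma \ref{L:ref}, their limit $u$ satisfies
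\begin{equation}\label{crude}
-C\le u_k(t,x)\le u(t,x)\le C(W(x)+T-t),\qquad x\in\Omega .
\end{equation}

\emph{Step 2: merging two paths.} Let $x,z\in\Omega_\delta$. Choose $\Gamma:[0,1]\to\Omega$ from $x$ to $z$ with $|\Gamma'|\le C_\delta|x-z|$ and $d(\Gamma)\ge2\delta'$, where $\delta'$ depends only on $\delta$. Let $(X,a)$ be optimal for $u_k$ from $(t,z)$. By \eqref{tube} there is an adapted process $b$ with
\[
\Big|N_s-N_t+\int_t^sb\Big|<\delta',\qquad E_t\int_t^{t+1}|b|^r\le C_\delta .
\]
Define
\[
\vartheta_s=1\wedge\int_t^s\Big(1+\frac{|a|+|b|}{\delta'}\Big)d\tau,\qquad X'_s=X_s-z+\Gamma(\vartheta_s).
\]
While $\vartheta_s<1$ we have $|X_s-z|<2\delta'$, so both $X_s$ and $X'_s$ lie in $\Omega$. The two paths coincide once $\vartheta=1$, which happens by time $t+1$. The path $X'$ starts at $x$ and has control $a+\Gamma'(\vartheta)\vartheta'$. Before merging, the two running costs differ by at most $C_\delta|x-z|(1+|a|^r+|b|^r)$. The terminal costs differ by at most $C_\delta|x-z|$.

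This proves \eqref{merge} for $u_k$, with $e$ computed along its own optimal control. By \eqref{crude}, $D_xu_k$ is bounded on $[S,T]\times\Omega_\delta$ uniformly in $k$ and in the noise. For now this bound depends on $T-S$.

\emph{Step 3: convergence of the gradients.} Let $X_s=x_0+N_s-N_S$ and $Y_s=(u_j-u_k)(s,X_s)$. Let $M$ be the martingale part of $Y$, and let $\eta\in C_c^\infty(\Omega)$. The drift of $Y$ is bounded uniformly in $j,k$ while $X\in\operatorname{supp}\eta$, and $Y_T=0$. It\^o's formula for $\eta(X)^2Y^2$ and Young's inequality give
\[
E\int_S^T\eta(X)^2\,d\langle M\rangle\le C_{\eta,T-S}\,E\int_S^T(|Y|+Y^2)1_{\operatorname{supp}\eta}(X)\,ds .
\]
The right side tends to zero as $j,k\to\infty$, by \eqref{crude}. Also $d\langle M\rangle\ge|D_xu_j-D_xu_k|^2ds$, and $X_s$ has a positive density given $B^0$. Hence $D_xu_k\to D_xu$ in measure with respect to time, $x\in\Omega$ and the common noise. The same holds after freezing any past.

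\emph{Step 4: conclusion.} By A\ref{A3},
\[
L(x,a,\mu)+a\cdot p+H(x,p,\mu)\ge C_0^{-1}|a+D_pH(x,p,\mu)|^\theta .
\]
An admissible control pays no penalty, so \eqref{mart} gives \eqref{verif} for $u_k$ and its feedback. The conditional laws of $X$ are absolutely continuous. Step 3, Fatou's lemma and monotone convergence now give (a).

By Lemma \ref{L:comp}, the penalized optimal controls from $(t,x)$ have a limit point. It is admissible because the penalties have bounded expectation, and its cost is at most $u(t,x)$. Thus equality holds in \eqref{verif} on $[t,T]$, hence on subintervals, and $a=\alpha(s,X)$. The process stays in $\Omega$ before time $T$ by Lemma \ref{L:hardy}. As $\alpha$ is locally bounded, Girsanov's theorem and localization give uniqueness in law, also conditionally on $B^0$. This proves (b). Repeating Step 2 with this optimal control proves (c).
\end{proof}

By \eqref{verif}, every optimal control uses the feedback $\alpha$.

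\subsection{Gradient Estimate \& Boundary Behavior}

We now remove the dependence on the horizon. It matters that the right side of \eqref{merge} involves the cost from $z$ only.

\begin{theorem}\label{T:unif}
Let $\underline u(t)=\inf_\Omega u(t,\cdot)$. For all $(t,x)$ and every past,
\begin{equation}\label{unif}
u(t,x)-\underline u(t)\le CW(x),\qquad E_t\int_t^{(t+2)\wedge T}L\,ds\le CW(x),
\end{equation}
where the integral is along the optimal control from $(t,x)$. Moreover, $|D_xu|+|\alpha|\le C_\delta$ in $\Omega_\delta$, and $u(t,x)-\underline u(t)\ge cW(x)-C$ for $t\le T-1$.
\end{theorem}

\begin{proof}
Let $\overline u(t)=\sup_{B_*}u(t,\cdot)$. Let $K$ be the supremum of $\overline u(t)-\underline u(t)$ over all times and pasts, which is finite by \eqref{crude}. By Lemma \ref{L:ref} and \eqref{verif},
\begin{equation}\label{goto}
u(t,x)\le C(W(x)+s-t)+E_t\overline u(s)\qquad\text{for }t+1\le s\le T .
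\end{equation}
We first show that $K\le C$.

Fix $t$, a past, and $\ell\ge1$. If $T-t\le\ell+2$, then $\overline u(t)-\underline u(t)\le C\ell$ by \eqref{crude}. Otherwise take any $y$ with $u(t,y)\le\overline u(t)$, and let $X$ be optimal from $(t,y)$. By \eqref{goto},
\begin{equation}\label{window}
E_t\int_t^{t+\ell+2}L\,ds\le\overline u(t)-E_t\underline u(t+\ell+2)\le C\ell+K .
\end{equation}
Let $\delta$ be so small that $B_*\subset\Omega_\delta$, and let $s\in[t+1,t+\ell+1]$. If $X_s\in\Omega_\delta$, then \eqref{merge} gives $u(s,X_s)\ge\overline u(s)-C_\delta(1+e(s,X_s))$. Otherwise $u(s,X_s)\ge\overline u(s)-K$. We also have $u(t,y)\ge E_tu(s,X_s)$ and $E_t\overline u(s)\ge\overline u(t)-C\ell$. Therefore
\[
\overline u(t)-u(t,y)\le C\ell+C_\delta E_t[1+e(s,X_s)]+K\delta^rE_t\,d(X_s)^{-r}.
\]
By the Markov property, $E_te(s,X_s)$ is the expected cost of $X$ on $[s,s+1]$. We average over $s$, use \eqref{hardy} and \eqref{window}, and take suprema. This gives
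\[
K\le C\ell+(C_\delta+C\delta^rK)(1+K/\ell),
\]
where $C$ does not depend on $\delta$. Choose $\ell=1+\varepsilon K$ with $C\varepsilon\le1/4$, and then $\delta$ with $C\delta^r(1+1/\varepsilon)\le1/4$. It follows that $K\le C$.

Now \eqref{goto} gives $u(t,x)\le CW(x)+E_t\underline u(s)$ for $s\in\{t+1,t+2\}$ with $s\le T$. Since $L\ge0$, we have $E_t\underline u(s)\le\underline u(t)$. These facts prove \eqref{unif} for $t\le T-2$, and \eqref{crude} covers the remaining times. The gradient bound follows from \eqref{merge}. Finally, \eqref{trace} gives $u(t,x)\ge cW(x)+E_t\underline u(t+1)$, and $E_t\underline u(t+1)\ge u(t,x_0)-C\ge\underline u(t)-C$.
\end{proof}

The constants in the next lemma do not depend on the starting point.

\begin{lemma}\label{L:down}
Let $(X,a)$ be optimal from $(t,x)$, with $t\le T-2$. Then
\begin{gather}
E_t\int_t^{t+2}(s-t)^{1/2}(1+|a_s|^2)\,ds\le C,\label{down1}\\
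E_tW(X_s)\le C\qquad\text{for }t+1\le s\le T-1.\label{down2}
\end{gather}
\end{lemma}

\begin{proof}
For $h\in[0,1]$ let $f(h)=E_t\int_{t+h}^{t+2}L\,ds$. This function is finite and nonincreasing, and $f(h)\le CE_tW(X_{t+h})$ by \eqref{unif}. By Jensen's inequality, \eqref{kappa} and \eqref{hardy},
\[
\frac h2f(h)^{1+\kappa}\le CE_t\int_{t+h/2}^{t+h}d(X_s)^{-r}ds\le Cf(h/2).
\]
The finite number $K=\sup_hh^{1/\kappa}f(h)$ therefore satisfies $K^{1+\kappa}\le CK$. Hence $f(h)\le Ch^{-1/\kappa}$. By H\"older's inequality and the choice of $\kappa$,
\[
E_t\int_{t+h}^{t+2h}|a_s|^2ds\le Ch^{1-2/r}f(h)^{2/r}\le Ch^{-1/4}.
\]
Summing over dyadic $h$ gives \eqref{down1}. By \eqref{trace}, $E_tW(X_{t+1})\le Cf(1)\le C$. Restarting at time $s-1$ gives \eqref{down2}.
\end{proof}

\section{Fokker-Planck Equation}\label{S:FP}

Given the path of $B^0$, the optimal process of Theorem \ref{T:HJ} is Markov. Let $P_{s,t}$ be its transition kernels. If $\nu$ is an $\F^0_s$-measurable probability measure on $\Omega$, then $\nu P_{s,t}$ is almost surely a probability measure on $\Omega$ for $t<T$. It solves the Fokker-Planck equation in \eqref{system}. We need a Doeblin condition for these random kernels.

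\begin{lemma}\label{L:doeblin}
Let $P^1,P^2$ be the kernels of two environments whose horizons exceed $t+2$. For all $\F^0_t$-measurable probability measures $\nu^1,\nu^2$ on $\Omega$,
\[
E_t\|\nu^1P^1_{t,t+2}-\nu^2P^2_{t,t+2}\|^2\le4(1-c).
\]
\end{lemma}

\begin{proof}
By \eqref{down2} and Markov's inequality, there is a fixed compact set $K\subset\Omega$ with the following property: with conditional probability at least $1/2$, both measures $\nu^iP^i_{t,t+1}$ give $K$ mass at least $1/2$. Choose a connected open set $O$ with $K\cup B_*\subset O\Subset\Omega$. The event
\[
\sup_{t+1\le s\le t+2}\beta|B^0_s-B^0_{t+1}|\le\tfrac12\dist(O,\partial\Omega)
\]
is independent of $\F^0_{t+1}$ and has probability at least $c$.

Fix a path of $B^0$ in both events. The process $X_s-\beta(B^0_s-B^0_{t+1})$ is a Brownian motion with a drift that is bounded by $C$ while the process is in $O$. The Dirichlet heat kernel of $O$ at time $1$ is bounded below on $K\times B_*$. By Girsanov's theorem and the Cauchy-Schwarz inequality, any Borel set occupying half of the volume of $B_*+\beta(B^0_{t+2}-B^0_{t+1})$ has mass at least $c$ for both measures $\nu^iP^i_{t,t+2}$. Every Borel set or its complement is such a set. The two measures are thus at distance at most $2(1-c)$ on an event of probability at least $c$. Their distance is always at most $2$.
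\end{proof}

\begin{lemma}\label{L:forward}
Let $\alpha$ and $P_{s,t}$ correspond to an environment on $[S,T]$. Let $\hat m_t=\hat m_SP_{S,t}$, where $\hat m_S$ is an $\F^0_S$-measurable probability measure on $\Omega$. Then every admissible control satisfies, for $S\le t<T$,
\[
E\|m_t-\hat m_t\|^2\le Ce^{-\gamma(t-S)}E\|m_S-\hat m_S\|^2+C\int_S^te^{-\gamma(t-s)}E|a_s-\alpha(s,X_s)|^2ds .
\]
\end{lemma}

\begin{proof}
Given $B^0$, compare the law of $X$ on $[s,t]$ with that of the feedback process started from $m_s$. Their relative entropy is at most $\frac12E[\int_s^t|a-\alpha(\tau,X)|^2d\tau\mid B^0]$. This follows from Girsanov's theorem up to the exit from $\Omega_\delta$, letting $\delta\to0$, since neither process touches the boundary. By Pinsker's inequality,
\[
E\|m_t-m_sP_{s,t}\|^2\le E\int_s^t|a-\alpha(\tau,X)|^2d\tau .
\]
Next apply Lemma \ref{L:doeblin} to the normalized positive and negative parts of $m_s-\hat m_s$. For $s+2<T$ this gives
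\[
E\|(m_s-\hat m_s)P_{s,s+2}\|^2\le(1-c)E\|m_s-\hat m_s\|^2 .
\]
Combine the two bounds by Young's inequality and iterate. On the last, shorter step, use that the kernels do not increase total variation.
\end{proof}

If $\hat\mu_t=(I,\alpha(t,\cdot))\#\hat m_t$, then the flow $\mu$ of the control also satisfies
\begin{equation}\label{dBL}
\dd(\mu_t,\hat\mu_t)\le\|m_t-\hat m_t\|+E\big[\,|a_t-\alpha(t,X_t)|\ \big|\ B^0\big].
\end{equation}

\section{A Priori Estimates}\label{S:apriori}

Consider two environments $\mu^1,\mu^2$ whose time intervals may differ but both contain $[S,T]$. Let $u^i$ and $\alpha^i$ be their value functions and feedbacks. Put $v=u^1-u^2$ and $\varrho_t=\varrho(\mu^1_t,\mu^2_t)$. Under A\ref{A5}, the boundary singularities of $u^1$ and $u^2$ cancel.

\begin{lemma}\label{L:backward}
Assume A\ref{A5}, and let $S\le t\le T':=T-3$. Then $\osc v(t)\le C$, and
\begin{equation}\label{backward}
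E(\osc v(t))^2\le Ce^{-\gamma(T'-t)}+C\int_t^{T'}k(s-t)E\varrho_s^2\,ds,
\end{equation}
where $k(s)=e^{-\gamma s}(s-2\lfloor s/2\rfloor)^{-1/2}$. If $S=0$ and $T\ge3$, then for all $t\in[0,T]$ and $x\in\Omega$,
\begin{equation}\label{const}
|v(0,x)-E_0v(t,x_0)|\le E_0\osc v(t)+C\sum_{0\le j<t}\Big(E_0\int_j^{(j+1)\wedge t}\varrho_s^2\,ds\Big)^{1/6}.
\end{equation}
\end{lemma}

\begin{proof}
Let $(X^2,a^2)$ be optimal for $\mu^2$ from $(t,x)$. Using it in \eqref{verif} for $\mu^1$ gives, for $t'\ge t$,
\begin{equation}\label{compare}
v(t,x)\le E_tv(t',X^2_{t'})+E_t\int_t^{t'}\varrho_s(1+|a^2_s|)\,ds .
\end{equation}
There is a symmetric lower bound along the optimal control for $\mu^1$. Take $t'=t+2$. By \eqref{down1}, the last term in \eqref{compare} is at most $CI_t$, where
\[
I_t=\Big(E_t\int_t^{t+2}(s-t)^{-1/2}\varrho_s^2\,ds\Big)^{1/2}\le C .
\]
By \eqref{unif}, $|v(t',\cdot)-\underline u^1(t')+\underline u^2(t')|\le CW$. Together with \eqref{down2}, this shows that $\osc v(t)\le C$.

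Now subtract the lower bound at $x'$ from the upper bound at $x$. Lemma \ref{L:doeblin} gives
\begin{align*}
v(t,x)-v(t,x')&\le\tfrac12E_t\big[\osc v(t+2)\,\|\delta_xP^2_{t,t+2}-\delta_{x'}P^1_{t,t+2}\|\big]+CI_t\\
&\le(1-c)\big(E_t(\osc v(t+2))^2\big)^{1/2}+CI_t .
\end{align*}
Taking the supremum, squaring and iterating proves \eqref{backward}.

For \eqref{const}, use \eqref{compare} and its counterpart between the times $0$ and $t$, and split the integral at the integers. On $[j,j+1]$ apply \eqref{down1} restarted at time $j$. Since $\varrho\le C_0$, H\"older's inequality gives
\[
E_0\int(s-j)^{-1/2}\varrho_s^2\,ds\le C\Big(E_0\int\varrho_s^2\,ds\Big)^{1/3}
\]
on that interval. If $j$ is within two units of the horizon of the control, its energy after time $j$ is bounded by \eqref{unif} and \eqref{down2}. The Cauchy-Schwarz inequality then suffices.
\end{proof}

From now on $\mu^1,\mu^2$ are flows of finite-horizon equilibria. Define
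\[
\Psi(t)=E\int v(t,x)\,d(m^1_t-m^2_t),\qquad \Sigma(t)=E\int|\alpha^1-\alpha^2|^\theta\,dm^1_t+E\M(\mu^1_t,\mu^2_t).
\]
Write \eqref{verif} for each $u^i$ along the other equilibrium, and subtract the equality along its own. All terms are finite, since the equilibria have finite cost. Adding the two results gives the Lasry-Lions inequality
\begin{equation}\label{LL}
c\int_s^t\Sigma\,d\tau\le\Psi(s)-\Psi(t)\qquad\text{for }S\le s\le t\le T-1 .
\end{equation}
If both horizons equal $T$, it holds up to $t=T$, and $\Psi(T)=0$.

For any two flows we set
\[
\D(t;\mu^1,\mu^2)=E\|m^1_t-m^2_t\|^2+E\int_t^{t+1}\dd(\mu^1_s,\mu^2_s)^2\,ds .
\]
When A\ref{A5} holds, we add $E\int_t^{t+1}\varrho_s^2\,ds$ to this definition. In both cases $\D$ is bounded, and $\D^{1/2}$ satisfies the triangle inequality.

\begin{theorem}\label{T:stab}
Consider two equilibria whose time intervals contain $[S,T]$, and let $S\le t\le T-4$.
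\begin{enumerate}
\item[(a)] We have $\D(t;\mu^1,\mu^2)\le C(1+\min\{t-S,T-t\})^{-\gamma}$.
\item[(b)] Assume A\ref{A5}. Let $\iota=0$ if $m^1_S=m^2_S$, and $\iota=1$ otherwise. Then
\[
\D(t;\mu^1,\mu^2)+E(\osc v(t))^2\le C\big(\iota e^{-\gamma(t-S)}+e^{-\gamma(T-t)}\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Write $f(s)=E\|m^1_s-m^2_s\|^2$. We apply Lemma \ref{L:forward} to the first equilibrium and the feedback $\alpha^2$. Its source term is at most $\Sigma^{2/\theta}$.

(a) We may assume $\tau:=\min\{t-S,T-t\}\ge12$. By \eqref{unif},
\[
|\Psi(s)|\le CE\int W\,d|m^1_s-m^2_s| .
\]
By \eqref{down2}, this is bounded on $[S+1,T-1]$. Hence $\int_{S+1}^{T-1}\Sigma\le C$.

Let $I$ be either of the intervals $[t-3\tau/4,t-\tau/2]$ and $[t+\tau/2,t+3\tau/4]$. By Lemma \ref{L:forward} and H\"older's inequality, the mean of $f$ over $I$ is at most $C\tau^{-2/\theta}$. By \eqref{kappa}, \eqref{hardy}, \eqref{unif} and \eqref{down2}, the mean of $E\int W^{1+\kappa}dm^i_s$ over $I$ is at most $C$. Another application of H\"older's inequality shows that the mean of $|\Psi|$ over $I$ is at most $C\tau^{-\gamma}$.

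In each interval, choose a time at which $|\Psi|$ does not exceed its mean. Then \eqref{LL} gives $\int_{t-\tau/2}^{t+\tau/2}\Sigma\le C\tau^{-\gamma}$. Lemma \ref{L:forward}, started at $t-\tau/2$, and \eqref{dBL} now prove (a).

(b) We work on $[S,T']$, where $T'=T-3$. Put $g(s)=E(\osc v(s))^2$ and $z(s)=E\varrho_s^2$. By A\ref{A5} and \eqref{dBL}, $z\le C(\Sigma+f)$. By Lemma \ref{L:backward},
\[
|\Psi|\le f+g,\qquad|\Psi(S)|\le C\iota,\qquad|\Psi(T')|\le C .
\]
Let $\gamma$ be a common rate in Lemmas \ref{L:forward} and \ref{L:backward}. For $0<\lambda\le\gamma/2$ put
\[
\phi(s)=e^{-\lambda|s-t|},\qquad b=\iota\phi(S)+\phi(T').
\]
We have $\phi(s)\le e^{\lambda|s-s'|}\phi(s')$, and $e^{\gamma s/2}k(s)$ is integrable. The two lemmas and Fubini's theorem therefore give
\[
\int\phi\,(f+z+g)\le Cb+C\int\phi\Sigma,
\]
with $C$ independent of $\lambda$. By \eqref{LL}, $\Psi$ is nonincreasing. Integration by parts yields
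\[
c\int\phi\Sigma\le\int\phi\,d(-\Psi)\le Cb+\lambda\int\phi|\Psi|\le Cb+C\lambda\int\phi\Sigma .
\]
For small $\lambda$ we conclude that $\int\phi(\Sigma+f+z)\le Cb$. Lemma \ref{L:forward} and \eqref{dBL} then give $\D(t;\mu^1,\mu^2)\le Cb$.

Finally, $z$ is bounded and $e^{\lambda s/3}k(s)\in L^{3/2}(0,\infty)$. So \eqref{backward} and H\"older's inequality give $g(t)\le Cb^{1/3}$. This proves (b) with rate $\lambda/3$.
\end{proof}

\section{Existence, Uniqueness and Convergence Results}\label{S:main}

\subsection{Existence of Solutions}

\begin{theorem}\label{T:ex}
Assume A\ref{A1}--\ref{A4}. On every interval $[S,T]$ and from every $m\in\PP_W$, there is an equilibrium whose flow depends only on the increments of $B^0$ after time $S$. There is also an ergodic equilibrium.
\end{theorem}

\begin{proof}
In the first case, let $\mathcal R$ be the set of admissible controls from $m$ that are independent of $\F^0_S$. In the second case, let $\mathcal R$ be the set of stationary admissible controls on $\R$, and redefine the cost as $J(P;\nu)=E^P\int_0^1L(X,a,\nu)\,dt$.

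The stationary set is nonempty by the following averaging construction. Take admissible controls on $[0,T_j]$, where $T_j\to\infty$, with energy at most $CT_j$. Lemma \ref{L:ref} provides such controls. Extend $X$ and $A$ constantly outside the interval, and shift the time origin to a uniformly distributed point of $[0,T_j]$. On any fixed window the resulting laws have bounded energy, and they are admissible outside an event of vanishing probability. By Lemma \ref{L:comp} they have a limit point, which is stationary and admissible.

In both cases $\mathcal R$ is convex. The flow $\mu^P$ is affine in $P\in\mathcal R$, because the law of $B^0$ is fixed. For $Q\in\mathcal R$ define
\[
\mathcal C_Q=\{P\in\mathcal R:J(P;\mu^Q)\le J(Q;\mu^Q)\}.
\]
This set is compact by A\ref{A2} and Lemma \ref{L:comp}. Given $Q_1,\dots,Q_l$, put
\[
K_{ij}=J(Q_i;\mu^{Q_i})-J(Q_j;\mu^{Q_i}).
\]
By A\ref{A4}, $K_{ij}+K_{ji}\ge0$, so $\xi\cdot K\xi\ge0$ for every probability vector $\xi$. The minimax theorem gives a probability vector $\lambda$ with $K\lambda\ge0$. Then $\sum_j\lambda_jQ_j$ belongs to every $\mathcal C_{Q_i}$. By compactness, some $P$ belongs to all the sets $\mathcal C_Q$.

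Given $Q\in\mathcal R$, let $Q_\varepsilon=(1-\varepsilon)P+\varepsilon Q$. The relation $P\in\mathcal C_{Q_\varepsilon}$ reads $J(P;\mu^{Q_\varepsilon})\le J(Q;\mu^{Q_\varepsilon})$. As $\varepsilon\to0$, we have $\mu^{Q_\varepsilon}_t\to\mu^P_t$ in $\PP_r$ almost everywhere. Dominated convergence gives
\[
J(P;\mu^P)\le J(Q;\mu^P)\qquad\text{for all }Q\in\mathcal R .
\]

In the first case, the cost of a competitor in the environment $\mu^P$ depends only on its joint law with the noise after time $S$. Every competitor therefore has the cost of an element of $\mathcal R$, and $P$ is an equilibrium.

In the second case, the normalized infima in \eqref{ergodic} are at most $\rho+o(1)$, as one sees by using $P$ itself. Let $\rho'$ be their lower limit. Apply the averaging construction to controls whose average costs tend to $\rho'$. Since $\mu^P$ is stationary, lower semicontinuity gives $Q\in\mathcal R$ with $J(Q;\mu^P)\le\rho'$. Hence $\rho\le\rho'$, and \eqref{ergodic} holds.
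\end{proof}

\subsection{Uniqueness of Solutions \& Long-Time Behavior}

\begin{theorem}\label{T:main}
Assume A\ref{A1}--\ref{A4}. The equilibrium on $[S,T]$ from $m\in\PP_W$ is unique, and so is the ergodic equilibrium. Their flows $\mu$ and $\bar\mu$ satisfy, for $S\le t\le T-1$,
\begin{equation}\label{alg}
\D(t;\mu,\bar\mu)\le C\big(1+\min\{t-S,T-t\}\big)^{-\gamma}.
\end{equation}
If A\ref{A5} also holds, then
\begin{equation}\label{exp}
\D(t;\mu,\bar\mu)\le C\big(e^{-\gamma(t-S)}+e^{-\gamma(T-t)}\big).
\end{equation}
The constants do not depend on $S$, $T$ or $m$.
\end{theorem}

\begin{proof}
For two equilibria with the same data, $\Psi(S)=\Psi(T)=0$. Hence $\Sigma=0$ almost everywhere, by \eqref{LL}. The flows agree by Lemma \ref{L:forward} and \eqref{dBL}.

Let $(\bar X,\bar a)$ be any ergodic equilibrium. Let $(X^T,a^T)$ be the equilibrium on $[0,T]$ from $\delta_{x_0}$, with flow $\mu^T$, value $u^T$ and feedback $\alpha^T$. By \eqref{unif}, its cost is at most $Eu^T(0,\bar X_0)+C$. Thus \eqref{verif} gives
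\[
cE\int_0^T|\bar a-\alpha^T(t,\bar X)|^\theta dt\le J(\bar X,\bar a;\mu^T)-J(X^T,a^T;\mu^T)+C .
\]
Adding $E\int_0^T\M(\mu^T,\bar\mu)\,dt$ to both sides and using \eqref{ergodic}, we get
\[
E\int_0^T\Big(c|\bar a-\alpha^T(t,\bar X)|^\theta+\M(\mu^T,\bar\mu)\Big)dt\le J(\bar X,\bar a;\bar\mu)-J(X^T,a^T;\bar\mu)+C\le o(T).
\]
By Lemma \ref{L:forward}, \eqref{dBL}, and A\ref{A5} when it is assumed, $\int_0^{T-1}\D(t;\mu^T,\bar\mu)\,dt=o(T)$.

We may therefore choose times in $[T/3,2T/3]$ at which both this distance and the control error over the next unit interval tend to zero. Shift these times to the origin. Since the ergodic equilibrium is stationary, we obtain finite-horizon equilibria, on intervals $[S_j,T_j]$ exhausting $\R$, whose flows and feedbacks satisfy
\begin{equation}\label{approx}
\D(0;\mu^j,\bar\mu)+E\int_0^1|\bar a_t-\alpha^j(t,\bar X_t)|^2dt\to0 .
\end{equation}
Apply Theorem \ref{T:stab} to $\mu$ and $\mu^j$, and let $j\to\infty$. This proves \eqref{alg} and \eqref{exp} at $t=0$, and at any other $t$ by shifting time. For $t>T-4$ they hold because $\D$ is bounded.

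In particular, the flow of every ergodic equilibrium is the limit of the equilibrium flows on $[-T,T]$ from $\delta_{x_0}$. It is therefore unique.
\end{proof}

\begin{remark}
Suppose $\beta=0$ and the hypotheses of \cite{GR} hold as well. The verification argument of \cite[Section 5]{GR} shows that the stationary solution constructed there is an ergodic equilibrium. Theorem \ref{T:main} identifies it as the long-time limit of the dynamic game.
\end{remark}

\subsection{Convergence of the Value Function}

Let $U^T(x,m)$ be the value function at time $0$ of the equilibrium on $[0,T]$ from $m$. It is deterministic by Theorem \ref{T:ex}. Given $\F^0_t$, the continuation of this equilibrium is generated by its own optimal feedback, so it is an equilibrium from $m_t$. Here $m_t\in\PP_W$ by \eqref{trace}. Uniqueness gives
\begin{equation}\label{consistent}
u(t,\cdot)=U^{T-t}(\cdot,m_t)\qquad\text{almost surely, for each }t<T .
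\end{equation}

\begin{theorem}\label{T:master}
Assume A\ref{A1}--\ref{A5}. There is a function $\chi:\Omega\times\PP_W\to\R$ such that, for $T\ge24$,
\begin{equation}\label{Uconv}
\sup_{x\in\Omega,\ m\in\PP_W}|U^T(x,m)-\rho T-\chi(x,m)|\le Ce^{-\gamma T}.
\end{equation}
It is locally Lipschitz in $x$ and satisfies
\[
cW(x)-C\le\chi(x,m)\le CW(x),\qquad|\chi(x,m)-\chi(x,m')|\le C\|m-m'\|^{1/12}.
\]
Along the ergodic equilibrium, for $s<t$ and almost surely,
\begin{equation}\label{DPP}
\chi(x,\bar m_s)=\inf E_s\Big[\int_s^t\big(L(X,a,\bar\mu)-\rho\big)d\tau+\chi(X_t,\bar m_t)\Big],
\end{equation}
where the infimum is over admissible controls from $(s,x)$. For almost every $t$, almost surely, $\bar\mu_t$ is the unique solution in $\PP_r$ of
\begin{equation}\label{fixed}
\mu=\big(I,-D_pH(\cdot,D_x\chi(\cdot,\bar m_t),\mu)\big)\#\bar m_t .
\end{equation}
In particular, $\bar a_t$ is a deterministic function of $(\bar X_t,\bar m_t)$.
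\end{theorem}

\begin{proof}
\emph{Step 1: continuity in $m$.} Let $T\ge8$. Consider the equilibria on $[0,T]$ from $m$ and $m'$, and put $\delta=\|m-m'\|$. Lemma \ref{L:backward} gives $\Psi(0)\le C\delta$, and Theorem \ref{T:stab} gives $\Psi(t)\le Ce^{-\gamma t}$ for $t\le T/2$. The function $\Psi$ is nonincreasing and vanishes at $T$. After decreasing $\gamma$, we get
\[
\int_t^T\Sigma\le C\min\{\delta,e^{-2\gamma t}\}\le C\delta^{1/2}e^{-\gamma t}\qquad\text{for all }t\in[0,T].
\]
By Lemma \ref{L:forward} and A\ref{A5}, $E\int_j^{(j+1)\wedge T}\varrho_s^2\,ds\le C\delta^{1/2}e^{-\gamma j}$. Now \eqref{const} with $t=T$ gives
\begin{equation}\label{holder}
|U^T(x,m)-U^T(x,m')|\le C\|m-m'\|^{1/12}.
\end{equation}

\emph{Step 2: convergence.} Fix $h\in(0,1]$ and put $g_T=U^{T+h}-U^T$. Compare the equilibria from the same $m$ with horizons $T+h$ and $T$, and let $t\in[T/3,2T/3]$. By \eqref{const}, Theorem \ref{T:stab}(b) with $\iota=0$, and \eqref{consistent},
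\[
g_T(x,m)=E\big[U^{T+h-t}(x_0,m^1_t)-U^{T-t}(x_0,m^2_t)\big]+O(e^{-\gamma T}).
\]
By \eqref{holder} and \eqref{exp}, we may replace both measures by $\bar m_t$, whose law does not depend on $t$. Thus
\[
|g_T(x,m)-Eg_\tau(x_0,\bar m_0)|\le Ce^{-\gamma T}\qquad\text{for all }\tau\in[T/3,2T/3].
\]
Taking $\tau=T/2$ for two horizons $T\le T'\le T+1$ gives $|g_T(x,m)-g_{T'}(x',m')|\le Ce^{-\gamma T}$ for all arguments. So there is a number $l(h)$ with $|g_T-l(h)|\le Ce^{-\gamma T}$, uniformly in $x$, $m$ and $h$.

To identify $l(h)$, apply \eqref{const} with $t=T$ to $\bar\mu$ and the equilibrium flow from $\delta_{x_0}$, both with horizon $T$. By \eqref{exp}, the expectations of their values at $(0,x_0)$ differ by at most $C$. Then \eqref{ergodic} and \eqref{unif} give $U^T(x_0,\delta_{x_0})/T\to\rho$. Hence $l(h)=\rho h$, and summing the increments proves \eqref{Uconv}.

The regularity and bounds for $\chi$ follow from \eqref{holder}, Theorem \ref{T:unif}, and \eqref{Uconv} at $T=24$.

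\emph{Step 3: the feedback.} Let $u^j$ be the value functions of the sequence in \eqref{approx}. By \eqref{consistent}, \eqref{Uconv}, \eqref{holder} and \eqref{exp},
\[
E\sup_x|u^j(t,x)-\rho(T_j-t)-\chi(x,\bar m_t)|\to0
\]
locally uniformly in $t$. Each $u^j$ satisfies the dynamic programming identity by Theorem \ref{T:HJ}. Both there and in \eqref{DPP}, the infimum can be restricted to controls whose energy is bounded in terms of $x$ and $t-s$. For such controls, replacing $\mu^j$ by $\bar\mu$ changes the cost by at most
\[
C_{x,t-s}\Big(E_s\int_s^t\varrho(\mu^j,\bar\mu)^2d\tau\Big)^{1/2}.
\]
Passing to the limit proves \eqref{DPP}.

The gradients $D_xu^j$ are locally uniformly bounded, so they converge weakly-$*$ to $D_x\chi(\cdot,\bar m_t)$ on each $\Omega_\delta$. On the other hand, $D_xu^j=-D_\alpha L(\cdot,\alpha^j,\mu^j)$. When convex functions converge pointwise to a $C^1$ function, their gradients converge locally uniformly. So \eqref{approx} gives
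\[
D_xu^j(t,\bar X_t)\to-D_\alpha L(\bar X_t,\bar a_t,\bar\mu_t)\qquad\text{in measure, for }t\in(0,1).
\]
Since $\bar m_t$ is absolutely continuous, the two limits agree along $\bar X$. Therefore
\[
\bar a_t=-D_pH(\bar X_t,D_x\chi(\bar X_t,\bar m_t),\bar\mu_t).
\]
By stationarity, $\bar\mu_t$ solves \eqref{fixed} for almost every $t$.

It remains to prove uniqueness in \eqref{fixed}, for which we argue as in \cite{CL,Kob}. Let $\mu,\mu'$ be two solutions, with feedbacks $\alpha,\alpha'$. Then $D_\alpha L(x,\alpha,\mu)=D_\alpha L(x,\alpha',\mu')$. Apply A\ref{A3} at $(\alpha,\mu)$ and at $(\alpha',\mu')$, add the two inequalities, and integrate against $\bar m_t$. The result is
\[
2C_0^{-1}\int|\alpha-\alpha'|^2\,d\bar m_t\le-\M(\mu,\mu')\le0,
\]
so $\mu=\mu'$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ABLLM} Y. Achdou, F. J. Buera, J.-M. Lasry, P.-L. Lions, and B. Moll, \emph{Partial differential equation models in macroeconomics}, Philos. Trans. Roy. Soc. A \textbf{372} (2014), no. 2028.
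\bibitem{Bal} E. J. Balder, \emph{A general approach to lower semicontinuity and lower closure in optimal control theory}, SIAM J. Control Optim. \textbf{22} (1984).
\bibitem{CC} P. Cannarsa and R. Capuani, \emph{Existence and uniqueness for mean field games with state constraints}, arXiv:1711.01063.
\bibitem{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry, and P.-L. Lions, \emph{The master equation and the convergence problem in mean field games}, Princeton University Press, 2019.
\bibitem{CLLP} P. Cardaliaguet, J.-M. Lasry, P.-L. Lions, and A. Porretta, \emph{Long time average of mean field games with a nonlocal coupling}, SIAM J. Control Optim. \textbf{51} (2013).
\bibitem{CL} P. Cardaliaguet and C.-A. Lehalle, \emph{Mean field game of controls and an application to trade crowding}, Math. Financ. Econ. \textbf{12} (2018).
\bibitem{CMY} P. Cardaliaguet, R. Maillet, and W. Yan, \emph{On the long-time behavior of mean field game systems with a common noise}, arXiv preprint, 2025.
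\bibitem{CP} P. Cardaliaguet and A. Porretta, \emph{Long time behavior of the master equation in mean field game theory}, Anal. PDE \textbf{12} (2019).
\bibitem{CDL} R. Carmona, F. Delarue, and D. Lacker, \emph{Mean field games with common noise}, Ann. Probab. \textbf{44} (2016).
\bibitem{CCDE} A. Cecchin, G. Conforti, A. Durmus, and K. Eichinger, \emph{The exponential turnpike phenomenon for mean field game systems: weakly monotone drifts and small interactions}, arXiv preprint, 2024.
\bibitem{CiP} M. Cirant and A. Porretta, \emph{Long time behavior and turnpike solutions in mildly non-monotone mean field games}, ESAIM Control Optim. Calc. Var. \textbf{27} (2021).
\bibitem{FG} R. Ferreira and D. Gomes, \emph{Existence of weak solutions to stationary mean-field games through variational inequalities}, SIAM J. Math. Anal. \textbf{50} (2018).
\bibitem{GMR} J. Graber, E. Matter, and K. Rosengartner, \emph{Some remarks on the asymptotic behavior of mean field games of controls}, arXiv:2611.00490.
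\bibitem{GR2} J. Graber and K. Rosengartner, \emph{Mean field games of controls with boundary conditions \& invariance constraints}, arXiv:2508.21642.
\bibitem{GR} J. Graber and K. Rosengartner, \emph{Ergodic mean field games of controls with state constraints}, arXiv:2604.07550.
\bibitem{Haj} P. Haj{\l}asz, \emph{Pointwise Hardy inequalities}, Proc. Amer. Math. Soc. \textbf{127} (1999).
\bibitem{HMC} M. Huang, R. P. Malham\'e, and P. E. Caines, \emph{Large population stochastic dynamic games: closed-loop McKean-Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst. \textbf{6} (2006).
\bibitem{Kob} Z. Kobeissi, \emph{Mean field games with monotonous interactions through the law of states and controls of the agents}, NoDEA Nonlinear Differential Equations Appl. \textbf{29} (2022).
\bibitem{KS} P. Krusell and A. A. Smith, \emph{Income and wealth heterogeneity in the macroeconomy}, J. Polit. Econ. \textbf{106} (1998).
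\bibitem{Kry} N. V. Krylov, \emph{Controlled diffusion processes}, Springer, 1980.
\bibitem{LL89} J.-M. Lasry and P.-L. Lions, \emph{Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints}, Math. Ann. \textbf{283} (1989).
\bibitem{LL07} J.-M. Lasry and P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. \textbf{2} (2007).
\bibitem{PR} A. Porretta and M. Ricciardi, \emph{Ergodic problems for second-order mean field games with state constraints}, arXiv:2310.02652.
\bibitem{Ric} M. Ricciardi, \emph{The convergence problem in mean field games with Neumann boundary conditions}, arXiv:2203.07882.
\bibitem{Sar} M. Sardarli, \emph{The ergodic mean field game system for a type of state constraint condition}, arXiv:2101.10564.
\bibitem{Tha} A. Thalmaier, \emph{On the differentiation of heat semigroups and Poisson integrals}, Stochastics Stochastics Rep. \textbf{61} (1997).
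\bibitem{Zit} A. Zitridis, \emph{The master equation in a bounded domain under invariance conditions for the state space}, arXiv preprint, 2022.
\end{thebibliography}

\end{document}
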